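\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\newtheorem{MT}{Theorem}
\newtheorem*{cor}{Corollary}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}

\newcommand{\ind}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\CP}{\mathrm{CP}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\rr}{\mathsf{r}}

\title[Visits to arbitrary balls]{Optimal error terms for the number of visits to arbitrary balls in non-uniformly hyperbolic dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider systems modelled by a Young tower with return time tail $O(n^{-\lambda})$, $\lambda>1$. Under a weak condition on the boundary of a ball $B$, we show that the number of visits to $B$ is compound Poisson up to a total variation error $O(\mu(B)^{1-1/\lambda})$. The exponent is optimal. For $\lambda>2$ the bound is uniform in the length of the orbit, and for $\lambda<2$ we find its optimal dependence on that length. No centres are excluded. For SRB measures on surfaces the result holds for every small ball, and in any dimension it holds at every centre for all but a very small set of radii. We also obtain improved error terms in the Poisson law at typical centres, again uniform in time when $\lambda>2$.
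\end{abstract}

\maketitle

\section{Introduction}

By Kac's theorem, the natural unit of time for visits to a set $B$ is $1/\mu(B)$. In a chaotic system one expects the number of visits to a small set during $t$ such units to be nearly Poisson with mean $t$. For cylinder sets, results of this kind go back to Doeblin~\cite{Doe} and Pitskel~\cite{Pit}.

For metric balls of radius $\rho$, Chazottes and Collet~\cite{CC} treated Young towers~\cite{Y98,Y99} with exponential tails and one-dimensional unstable leaves. Their error term is a power of $\rho$. Haydn and Wasilewska~\cite{HW} treated tails $O(n^{-\lambda})$ with $\lambda>4$. Under conditions on the dimension of the measure and on annuli, they obtained an error $O(|\log\rho|^{-\kappa})$, $\kappa<\frac{\lambda-4}2$, for centres outside a forbidden set. For $C^2$ diffeomorphisms with $\lambda>9$ they bounded the measure of that set by $O(|\log\rho|^{-(\lambda-9)/4})$. Logarithmic errors without a tower appear in~\cite{HY}. P\`ene and Saussol~\cite{PS} proved the Poisson limit for all $\lambda>1$ under an annulus condition, without a rate. Bunimovich and Su~\cite{BS} obtained a power of $\rho$ at almost every centre when a first return map is uniformly hyperbolic, with a constant that depends on the centre and on $t$. The last two papers allow weaker contraction between returns than we do.

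These results concern typical centres and a fixed $t$. At other centres the visits can cluster, which leads to compound Poisson limits~\cite{HV09,HV20,GHV}. We show that if the clusters of the given ball are kept in the approximating law, then the logarithmic error and the forbidden set of centres in~\cite{HW} both disappear. What remains is an error $\mu(B)^{1-1/\lambda}$, which cannot be improved.

The proof does not use decay of correlations. We show that the process of visits is exactly regenerative, with cycles whose lengths have the same tail exponent as the tower, uniformly in the ball. The starting point is the reduction to independent symbols of Zweim\"uller~\cite{Zw} and Korepanov~\cite{Kor}. We then prove an analogue for regenerative processes of Prokhorov's theorem~\cite{Pro}, according to which a binomial law is close to a Poisson law uniformly in the number of trials. Compound Poisson approximation by means of regeneration cycles was developed, using Stein's method, by Erhardsson~\cite{Er1,Er2}.

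Section~\ref{results} contains the statements and Section~\ref{tower} describes the tower. Theorems~\ref{T1}--\ref{T4} are proved in Sections~\ref{proof1}--\ref{proof4}, in that order. The approximation theorem for regenerative processes is proved in Section~\ref{abstract}, which is independent of the rest.

\section{Results}\label{results}

Let $T$ be a map of a separable metric space $(M,d)$ that preserves a probability measure $\mu$. For an open ball $B=B_\rho(x)$ of positive measure put
\[
\eps=\mu(B),\qquad S_N=\sum_{n=0}^{N-1}\ind_B\circ T^n,\qquad t=N\eps .
\]
For a finite measure $\nu$ on $\mathbb N$, the compound Poisson law $\CP(\nu)$ is the law of $\sum_k kP_k$, where the $P_k$ are independent Poisson variables with means $\nu(k)$. We write $\dtv$ for the total variation distance.

Throughout, $(M,T,\mu)$ is modelled by a Young tower with tail exponent $\lambda>1$, in the sense of Assumptions (A1) and (A2) of Section~\ref{ass}. Let $\partial_\delta B=\{y:|d(y,x)-\rho|\le\delta\}$. We call $B$ \emph{$C_2$-regular} if
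\begin{equation}\label{reg}
\mu\Bigl(\bigcup_{0\le j<l}T^{-j}\partial_{e^{-l}}B\Bigr)\le C_2\,l^{1-\lambda}\qquad\text{for all }l\ge1 .
\end{equation}
It suffices, for instance, that $\mu(\partial_\delta B)\le C_2|\log\delta|^{-\lambda}$ for all $\delta<1$. The annulus is not required to be small compared with the ball.

An \emph{$n$-cluster} is a maximal run of visits to $B$ in which consecutive visits are at most $n$ apart. Let $\nu_n(k)$ be the frequency per unit time of $n$-clusters with exactly $k$ visits. Finally put
\[
\Phi(t)=\begin{cases}1&\text{if }\lambda>2,\\ \sqrt{\log(e+t)}&\text{if }\lambda=2,\\ (1+t)^{\frac1\lambda-\frac12}&\text{if }1<\lambda<2.\end{cases}
\]

\begin{MT}\label{T1}
For every $C_2$ there is a constant $C$ with the following property. For every $C_2$-regular ball $B$ there is a measure $\nu$ on $\mathbb N$ with $\sum_kk\nu(k)=\eps$ such that
\begin{equation}\label{main}
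\dtv\bigl(S_N,\CP(N\nu)\bigr)\le C\,\eps^{1-\frac1\lambda}\,\Phi(t)\qquad\text{for all }N\ge1,
\end{equation}
and
\begin{equation}\label{clusters}
\sum_{k\ge1}|\nu(k)-\nu_n(k)|\le C\,(n^{-\lambda}+n\eps^2)\qquad\text{for all }n\ge1 .
\end{equation}
\end{MT}

This also identifies the error in the plain Poisson approximation, up to a power of $\eps$. Let $\tau_B$ be the first return time to $B$, and put
\[
\chi=\frac{\lambda-1}{\lambda+1},\qquad \vartheta=\frac1\eps\,\mu\bigl(B\cap\{\tau_B\le\lceil\eps^{-2/(\lambda+1)}\rceil\}\bigr).
\]

\begin{cor}
For every $C_2$-regular ball and every $N\ge 1$,
\[
te^{-t}\vartheta-C(1+t)\eps^\chi\le\dtv\bigl(S_N,\Poi(t)\bigr)\le2t\vartheta+C(1+t)\eps^\chi .
\]
\end{cor}

The next theorem shows that regularity excludes no centres. Assumption (A3) says that $T$ is Lipschitz and that the measure on the base of the tower gives mass $O(r^\varsigma)$ to balls of radius $r$. Assumption (A4) says that $T$ is a $C^2$ diffeomorphism and $\mu$ is the SRB measure of the tower. Both are stated precisely in Section~\ref{ass}.

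\begin{MT}\label{T2}
(a) Assume (A3) or (A4). For every $w>0$ there are $C_2$ and $C$ such that, for every $x\in M$ and $r<1$, the radii $\rho\in(0,r)$ for which $B_\rho(x)$ is not $C_2$-regular form a set of Lebesgue measure at most $Cr^w$.

(b) Let $M$ be a compact Riemannian manifold of dimension $D$. Assume either (A3) with $\varsigma>D-1$, or (A4) with one-dimensional stable leaves. Then there are $C_2$ and $\rho_0>0$ such that every ball of radius at most $\rho_0$ is $C_2$-regular.
\end{MT}

Part (b) covers SRB measures of surface diffeomorphisms, and absolutely continuous measures of Lipschitz non-uniformly expanding maps. For these systems \eqref{main} holds with one constant for all centres, all small radii and all times.

At typical centres clusters are rare. This gives the following strengthening of Theorem~3 of~\cite{HW}, in any dimension.

\begin{MT}\label{T3}
Assume (A4), and let $e_N(x,\rho)=\dtv(S_N,\Poi(N\eps))$ for the ball $B_\rho(x)$. There is a constant $C$ such that for all small $\rho$ and all $t_0>0$,
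\[
\int\max_{N\le t_0/\eps}e_N(x,\rho)\,d\mu(x)\le C(1+t_0)|\log\rho|^{1-\lambda}.
\]
If $\lambda>2$, then moreover
\[
\int\sup_{N\ge1}e_N(x,\rho)\,d\mu(x)\le C|\log\rho|^{1-\lambda}.
\]
\end{MT}

Thus, whenever $\kappa,\kappa'>0$ and $\kappa+\kappa'=\lambda-1$, the Poisson error is at most $|\log\rho|^{-\kappa}$ outside a set of centres of measure $O(|\log\rho|^{-\kappa'})$. For $\kappa=\frac{\lambda-4}2$ this gives $\kappa'=\frac{\lambda+2}2$ in place of $\frac{\lambda-9}4$.

Our last result shows that Theorem~\ref{T1} cannot be improved by choosing a different $\nu$. Let $\mathrm{dist}(S_N)$ be the infimum of $\dtv(S_N,Q)$ over all compound Poisson laws $Q$.

\begin{MT}\label{T4}
(a) For every $\lambda>1$ there is a piecewise affine interval map that preserves Lebesgue measure and satisfies (A1) and (A2), and a sequence of intervals with $\eps\to0$, such that for every fixed $t_0>0$ and $N=\lfloor t_0/\eps\rfloor$,
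\[
\liminf\ \mathrm{dist}(S_N)\big/\eps^{1-\frac1\lambda}>0 .
\]

(b) For $1<\lambda<2$ and $0<\beta\le\frac{2(\lambda-1)}{2-\lambda}$ there is a map of the same kind, with a sequence of intervals and times such that $\eps\to0$, $t\asymp\eps^{-\beta}$ and
\[
\liminf\ \mathrm{dist}(S_N)\big/\bigl(\eps^{1-\frac1\lambda}\Phi(t)\bigr)>0 .
\]

(c) There is a map of $\mathbb T^2$ that satisfies (A1)--(A3) with bounded return time and $\varsigma=1$, and a sequence of balls and times with $\rho\to0$, $t\le1$ and $\mathrm{dist}(S_N)\ge\frac12$.
\end{MT}

In (a) and (b) all intervals are regular with a common constant, because $\mu$ is Lebesgue measure. For $\lambda<2$ the approximation \eqref{main} is valid for $t=o(\eps^{-2(\lambda-1)/(2-\lambda)})$, and by (b) it can fail at that order. Part (c) shows that regularity cannot be dropped and that the condition $\varsigma>D-1$ is sharp. For $\lambda=2$ we do not claim that the dependence on $t$ in \eqref{main} is optimal.

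We write $X\lesssim Y$ if $X\le CY$, where $C$ may depend on the system and on $C_2$ but not on the ball or the time. The letters $c,c_0,c_1,\dots$ denote positive constants of the same kind.

\section{Young Tower}\label{tower}

We use the construction of~\cite{Y98,Y99} in symbolic form.

\medskip\noindent{\bf (I) Base and return time.}
The base $\Lambda\subset M$ is partitioned into sets $\Lambda_b$, indexed by a finite or countable alphabet $\mathcal A$ with at least two letters. On $\Lambda_b$ the return time is a constant $R(b)\ge 1$. The return map has full branches, so its orbits are recorded by sequences $a=(a_i)\in\mathcal A^{\mathbb Z}$. If the return map is not invertible, we pass to its natural extension. Its invariant measure becomes a probability $m$ on $\mathcal A^{\mathbb Z}$, invariant under the shift $\sigma$. We put $h_i=R(a_i)$ and $\bar R=\int h_0\,dm$.

\medskip\noindent{\bf (II) The tower.}
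Let $\Delta=\{(a,j):0\le j<h_0\}$. The tower map sends $(a,j)$ to $(a,j+1)$, where $(a,h_0)$ is identified with $(\sigma a,0)$. It preserves the probability $\mu_\Delta=\bar R^{-1}(m\times\text{counting measure})$.

\medskip\noindent{\bf (III) The projection.}
There is a map $\pi:\Delta\to M$ that semiconjugates the tower map to $T$ and satisfies $\pi_*\mu_\Delta=\mu$. The orbit segment $\pi(\sigma^ia,j)$, $0\le j<h_i$, is called the $i$-th \emph{beam}. We do not assume that $\pi$ is injective, that $R$ is a first return time, or that the values of $R$ are coprime.

\section{Proof of Theorem 1}\label{proof1}

We first replace the tower by one with independent letters. In Section~\ref{cuts} we find places at which the process of visits splits into independent parts, and in Section~\ref{lengths} we estimate the distance between them. Section~\ref{total} then applies the approximation theorem of Section~\ref{abstract}.

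\subsection{Assumptions}\label{ass}
Theorem~\ref{T1} uses only the first two of the following assumptions.

\medskip\noindent(A1) {\em Distortion and contraction.}
There are $C_0>0$ and $\alpha\in(0,1)$ such that the following hold for all $l\ge0$.
\begin{enumerate}
\item[(a)] The conditional probability $g(a)=m(a_0\mid a_1,a_2,\dots)$ is positive, and $|\log g(a)-\log g(a')|\le C_0\alpha^l$ if $a_i=a_i'$ for $0\le i\le l$.
\item[(b)] If $a_i=a_i'$ for $|i|\le l$, then $d(\pi(a,j),\pi(a',j))\le C_0\alpha^l$ for all $j<h_0$.
\end{enumerate}
These are the usual bounded distortion and contraction along the leaves. As in~\cite{HW}, contraction is measured by the number of returns.

\medskip\noindent(A2) {\em Polynomial tail.}
There are $C_1$ and $\lambda>1$ such that $m(h_0>n)\le C_1n^{-\lambda}$ for all $n>0$.

\medskip\noindent(A3) {\em Positive dimension.}
The map $T$ is Lipschitz with a constant $A\ge2$, and there is $\varsigma>0$ such that $m(\pi(a,0)\in B_r(x))\le C_0r^\varsigma$ for all $x$ and $r$.

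\medskip\noindent(A4) {\em SRB measure.}
The map $T$ is a $C^2$ diffeomorphism of a compact Riemannian manifold of dimension $D$, and $\Lambda$ has Young's product structure. This means that there are compact continuous families $\Gamma^u$ and $\Gamma^s$, each consisting of disjoint closed embedded $C^1$ discs, of complementary positive dimensions, such that each $\gamma^u$ crosses each $\gamma^s$ exactly once and transversally. For all $a$ we have
\[
\pi(a,0)=\gamma^u(a)\cap\gamma^s(a)\in\Lambda_{a_0},
\]
where $\gamma^u(a)$ depends only on the past $(a_i)_{i<0}$ and $\gamma^s(a)$ only on the future $(a_i)_{i\ge0}$. For every $\gamma\in\Gamma^u$, the law of $\gamma\cap\gamma^s(a)$ is at most $C_0\mathrm{Leb}_\gamma$. Finally, the parametrisations of the discs in $\Gamma^u$ are uniformly bounded in $C^2$. This last condition is used only for Theorem~\ref{T3}.

\subsection{Consequences of the assumptions}

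The first lemma is essentially in~\cite{Zw,Kor}. We include a proof of the two-sided version that we need.

\begin{lem}\label{iid}
The system is also modelled by a tower that satisfies (A1) and (A2), with the same $\lambda$, and whose letters are independent. If (A3) or (A4) holds, it holds for the new tower too.
\end{lem}

\begin{proof}
Let $m^+$ be the law of $(a_i)_{i\ge0}$ and let $C_*=2C_0/(1-\alpha)$. Let $\mathcal C$ be the set of probability densities $\psi$ with respect to $m^+$ such that $|\log\psi(y)-\log\psi(y')|\le C_*\alpha^l$ whenever $y$ and $y'$ share their first $l\ge0$ letters.

Under $\psi m^+$, the first letter is $b$ with probability $p_\psi(b)\le e^{C_*}m(a_0=b)$. The remaining sequence then has density $\psi_b(y)=g(by)\psi(by)/p_\psi(b)$. This density satisfies the condition defining $\mathcal C$ with the constant $C_0+\alpha C_*<C_*$, and it is at least $e^{-C_*}$. Hence, for a small fixed $\omega>0$,
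\[
\psi_b=\omega+(1-\omega)\psi_b'\qquad\text{with }\psi_b'\in\mathcal C .
\]

Now generate letters as follows, starting from $\psi=1$. Draw $b$ according to $p_\psi$ and toss an independent coin. With probability $\omega$, end the current word and reset $\psi$ to $1$. Otherwise replace $\psi$ by $\psi_b'$. By induction on the length of cylinders, the letters have law $m^+$. The words are i.i.d.\ and have geometric length. Define the height of a word as the sum of the heights of its letters. Given the coins, each letter has law at most $e^{C_*}m$. So the height of a word exceeds $n$ with probability at most
\[
\sum_{k\ge1}\omega(1-\omega)^{k-1}\,k\,e^{C_*}C_1(n/k)^{-\lambda}\lesssim n^{-\lambda}.
\]

The stationary concatenation of a two-sided i.i.d.\ sequence of words has law $m$. Indeed, by the ergodic theorem its one-sided marginal is the Ces\`aro limit of the shifts of $m^+$, and these all equal $m^+$. Therefore the tower over the words factors onto $(\Delta,\mu_\Delta)$. Agreement of $l$ words on either side implies agreement of $l$ letters, which gives (A1)(b). The new base measure projects to at most a constant times $m$, and its future has law $m^+$. This gives (A3) and (A4).
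\end{proof}

From now on \emph{$m$ is a product measure}. The bases of different letters may now overlap, but two of them are still disjoint, since the one-letter words are among the new letters. By independence of past and future, (A4) implies (A3) with $\varsigma=\dim\gamma^u$. Under $\mu_\Delta$ the letters $a_i$, $i\ne0$, keep their joint law and are independent of $(a_0,j)$, while $\mu_\Delta(h_0>n)\lesssim n^{1-\lambda}$.

\begin{lem}\label{LD}
There is $\delta>0$ such that for all $n\ge1$ and all $I\subset\mathbb Z$ with $|I|\le n/(2\bar R)$,
\begin{equation}\label{ld1}
m\Bigl(\sum_{i\in I}h_i\ind_{h_i\le\delta n}>n\Bigr)\lesssim n^{-\lambda}.
\end{equation}
If $|I|\le n/(4\bar R)$, then the event $\sum_{i\in I}h_i>n$ has probability $O(n^{1-\lambda})$ under both $m$ and $\mu_\Delta$.
\end{lem}

\begin{proof}
Fix $\lambda'$ with $1<\lambda'<\min(\lambda,2)$. The truncated sum has mean at most $n/2$ and variance $V\lesssim n^{3-\lambda'}$. Bennett's inequality bounds the probability in \eqref{ld1} by $(2eV/(\delta n^2))^{1/(2\delta)}$, so we can take $\delta=(\lambda'-1)/(2\lambda)$. For the second claim, add the probability that some $h_i$ exceeds the truncation level. Under $\mu_\Delta$, treat the event $h_0>n/2$ separately and use $n/2$ in place of $n$.
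\end{proof}

\subsection{Cuts}\label{cuts}

Fix a $C_2$-regular ball $B$. Let $Y_i$ be the string $(\ind_B(\pi(\sigma^ia,j)))_{0\le j<h_i}$, which records the visits in the $i$-th beam. Let $\rr_i$ be the least $l\ge0$ such that $Y_i$ is almost everywhere constant on the cylinder given by $a_{i-l},\dots,a_{i+l}$. The event $\{\rr_i\le l\}$ depends only on these letters. Put
\[
\mathcal D_K=\{\rr_i>\max(K,|i|)\text{ for some }i\in\mathbb Z\}.
\]

\begin{lem}\label{windows}
For all $K\ge1$ we have $m(\mathcal D_K)\lesssim K^{1-\lambda}$.
\end{lem}

\begin{proof}
We may assume that $K$ is large. If $\rr_i>K$, then by (A1)(b) the $i$-th beam meets $\partial_{C_0\alpha^K}B$. This set is contained in $\partial_{e^{-l}}B$ with $l=\lfloor cK\rfloor$. By Lemma~\ref{LD}, the beams $0,\dots,K-1$ have total length at most $4\bar RK$, except with probability $O(K^{1-\lambda})$. The time interval $[0,4\bar RK]$ is covered by boundedly many intervals of length $l$, and the law of $\pi(a,0)$ is at most $\bar R\mu$. Hence \eqref{reg} gives
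\[
m\Bigl(\max_{0\le i<K}\rr_i>K\Bigr)\lesssim K^{1-\lambda}.
\]
The event $\mathcal D_K$ is contained in the union over $s\ge0$ of the events $\{\max_{|i|<2^{s+1}K}\rr_i>2^sK\}$. Summing their probabilities proves the lemma.
\end{proof}

Choose $L$ with $m(\mathcal D_L)\le\frac14$. Choose also a finite set $\mathcal U$ of words of length $2L+1$ with total probability at least $\frac34$. Both choices can be made independently of $B$. Given $u\in\mathcal U$, call $k\in\mathbb Z$ a \emph{cut} if
\[
(a_{k-L},\dots,a_{k+L})=u\qquad\text{and}\qquad \rr_i\le|i-k|+L\ \text{ for all }i\in\mathbb Z .
\]
For $k=0$ the second condition holds outside $\mathcal D_L$. We can therefore fix $u$, depending on $B$, such that
\[
m(0\text{ is a cut})\ge c_0:=1/(2|\mathcal U|).
\]
Like the regeneration times of Sznitman and Zerner~\cite{SZ}, cuts depend on infinitely many coordinates.

A \emph{cycle} is the list $(a_i,Y_i)_{k\le i<k'}$, where $k<k'$ are consecutive cuts. We write $\ell=k'-k$ for its number of letters, $\tau$ for its total height, and $Z$ for its number of visits to $B$. Let $\PP^0$ be $m$ conditioned on a cut at $0$, with expectation $\E^0$.

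\begin{lem}\label{regen}
Under $\PP^0$ the cycles are i.i.d.
\end{lem}

\begin{proof}
Suppose that $(a_{-L},\dots,a_L)=u$. The conditions $\rr_i\le|i|+L$ for $i\ge0$ then depend only on $(a_i)_{i>L}$, and those for $i<0$ only on $(a_i)_{i<-L}$. So these two half-sequences are independent under $\PP^0$.

If $0$ is a cut, the right half-sequence determines $\rr_i$ and $Y_i$ for all $i\ge0$. It also determines which $k>0$ are cuts, because the conditions with $i<0$ hold automatically: $\rr_i\le|i|+L\le|i-k|+L$. The corresponding statements hold on the left. Thus the cycles before $0$ are independent of the cycles after $0$. The sequence of cycles is stationary under $\PP^0$, so it is i.i.d.
\end{proof}

Since $m$ is ergodic, $(\Delta,\mu_\Delta)$ is the tower with height $\tau$ over the first return map to the event that $0$ is a cut. So the process $(\ind_B\circ T^n)_{n\ge0}$ is the stationary concatenation of i.i.d.\ cycles.

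\subsection{The length of a cycle}\label{lengths}

\begin{lem}\label{tail}
For all $n>0$ we have $\PP^0(\tau>n)\lesssim n^{-\lambda}$.
\end{lem}

\begin{proof}
Let $\Pi(K)$ be the $m$-probability that $[0,K)$ contains no cut. We estimate it by a recursion of the kind used by Gou\'er\'e~\cite{Gou} in continuum percolation.

For $K\ge L$, define a \emph{$K$-cut} in the same way as a cut, but ignore all $i$ with $\rr_i>K$. Every cut is a $K$-cut, and whether $k$ is a $K$-cut depends only on the letters $a_i$ with $|i-k|<2K$. Suppose that $k\in[0,6K]$ is a $K$-cut but not a cut. Then $\rr_i>\max(K,|i-k|)$ for some $i$. It follows that $\sigma^{sK}a\in\mathcal D_K$, where $sK$ is the multiple of $K$ in $[0,6K]$ closest to $i$. The $K$-cuts in $[0,K)$ are independent of those in $[5K,6K)$, so
\begin{equation}\label{rec}
\Pi(6K)\le\Pi(K)^2+7m(\mathcal D_K).
\end{equation}
Similarly, testing the points $0,4K,\dots,4(s-1)K$ gives $\Pi(4sK)\le(1-c_0)^s+s\,m(\mathcal D_K)$. Hence $\Pi(K)\to0$ uniformly in $B$.

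Let $b>0$ and $\delta_b=6^{-b}/2$. Suppose that $K_0\ge L$ satisfies
\begin{equation}\label{start}
\Pi(K_0)\le\delta_b\qquad\text{and}\qquad 7m(\mathcal D_K)\le\delta_b^2(K/K_0)^{-b}\ \text{ for all }K\ge K_0 .
\end{equation}
Then \eqref{rec} gives $\Pi(6^sK_0)\le\delta_b6^{-sb}$ by induction on $s$. A cycle with $\ell>2K$ contains at least $K$ sites $i$ such that $[i,i+K)$ has no cut. Therefore
\begin{equation}\label{letters}
c_0K\,\PP^0(\ell>2K)\le\Pi(K)\le(K/K_0)^{-b}\qquad\text{for }K\ge K_0 .
\end{equation}
By Lemma~\ref{windows}, condition \eqref{start} holds for $b=\lambda-1$ with some $K_0$ independent of $B$. Thus $\PP^0(\ell>K)\lesssim K^{-\lambda}$.

Now let $K=\lfloor n/(2\bar R)\rfloor$ with $n$ large, and let $\delta$ be as in Lemma~\ref{LD}. If $\tau>n$, then either $\ell>K$, or the cycle contains a letter of height greater than $\delta n$, or $\sum_{0\le i<K}h_i\ind_{h_i\le\delta n}>n$. The first event has just been estimated. By Kac's formula, the second has probability at most $c_0^{-1}m(h_0>\delta n)$. The third has probability $O(n^{-\lambda})$ by \eqref{ld1}, since $\PP^0\le c_0^{-1}m$.
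\end{proof}

\subsection{The total error}\label{total}

Put $\nu(k)=\PP^0(Z=k)/\E^0\tau$ for $k\ge1$, and $q=\PP^0(Z>0)$. We have $\E^0Z=\eps\,\E^0\tau$. Therefore $\sum_kk\nu(k)=\eps$, $q\lesssim\eps$ and $Nq/\E^0\tau\le t$. By Lemmas~\ref{regen} and~\ref{tail}, Theorem~\ref{CPthm} applies, and it gives \eqref{main}.

To prove \eqref{clusters}, call a cycle \emph{occupied} if $Z>0$. Call an occupied cycle \emph{exceptional} if $\tau>n$, or if one of the $n$ cycles on either side of it is occupied. The visits in any other occupied cycle form exactly one $n$-cluster. At most $1+\tau/n$ clusters begin in an exceptional cycle. Hence
\[
\sum_k|\nu(k)-\nu_n(k)|\le\E^0\bigl[2+\tau/n;\ \text{exceptional}\bigr]\lesssim n^{-\lambda}+nq^2 .
\]
This completes the proof of Theorem~\ref{T1}.\qed

\begin{proof}[Proof of the Corollary]
Let $\vartheta'=1-\nu(\mathbb N)/\eps$. Since $\nu_n(\mathbb N)=\mu(B\cap\{\tau_B>n\})$, the estimate \eqref{clusters} with $n=\lceil\eps^{-2/(\lambda+1)}\rceil$ gives $|\vartheta-\vartheta'|\lesssim\eps^\chi$.

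The law $\CP(N\nu)$ gives mass $e^{-t+t\vartheta'}\ge e^{-t}(1+t\vartheta')$ to $0$. So its distance from $\Poi(t)$ is at least $te^{-t}\vartheta'$. On the other hand, both laws dominate the measure $e^{-N(\eps-\nu(1))}\Poi(N\nu(1))$. So their distance is at most
\[
N(\eps-\nu(1))\le2N\sum_k(k-1)\nu(k)=2t\vartheta' .
\]
The Corollary now follows from \eqref{main}.
\end{proof}

\section{Regular Balls and Proof of Theorem 2}\label{proof2}

In this section and the next we put $J=|\log\rho|$. Under (A4) we choose $A\ge2$ so that it bounds the first and second derivatives of $T$ and $T^{-1}$.

\subsection{Short and tall beams}
Let $\mu^H$ be the image under $\pi$ of the restriction of $\mu_\Delta$ to $\{h_0\le H\}$. The measure $\mu-\mu^H$ has mass $O(H^{1-\lambda})$. A point in a beam of height at most $H$ reaches the base within $H$ steps, so (A3) gives
\begin{equation}\label{frost}
\mu^H(B_r(x))\le\sum_{1\le i\le H}m\bigl(\pi(a,0)\in B_{A^ir}(T^ix)\bigr)\lesssim H(A^Hr)^\varsigma .
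\end{equation}
An orbit segment that meets a beam taller than $H$ either starts in one or passes through the bottom of one. Thus for every measurable $U\subset M$,
\begin{equation}\label{segment}
\mu\Bigl(\bigcup_{0\le j<l}T^{-j}U\Bigr)\lesssim l\,\mu^H(U)+H^{1-\lambda}+lH^{-\lambda}.
\end{equation}

\begin{lem}\label{thick}
For every $w\ge1$ there is $C_2$ such that the inequality in \eqref{reg} holds for all balls with $\rho<1$ and all $l\le wJ$.
\end{lem}

\begin{proof}
In this range $\partial_{e^{-l}}B\subset B_{3e^{-l/w}}(x)$. Apply \eqref{frost} and \eqref{segment} with $H=l/(2w\log A)$.
\end{proof}

\subsection{Proof of part (a)}
Fix $x$. By Fubini's theorem, $\int\mu(\partial_{e^{-l}}B_\rho(x))\,d\rho\le2e^{-l}$. So the radii with $\mu(\partial_{e^{-l}}B_\rho(x))>l^{-\lambda}$ form a set of measure at most $2l^\lambda e^{-l}$. Take $C_2\ge1$ from Lemma~\ref{thick}, with $w+1$ in place of $w$. An irregular radius $\rho<r$ belongs to one of these sets with $l>(w+1)|\log r|$. Their total measure is $O(r^w)$.\qed

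\subsection{Proof of part (b)}
By Lemma~\ref{thick} we may assume that $\delta=e^{-l}\le\rho\le\rho_0$. If $\rho_0$ is small, then $\partial_\delta B$ is covered by $O(\delta^{1-D})$ balls of radius $\delta$.

Suppose first that $\varsigma>D-1$. By \eqref{frost}, $\mu^H(\partial_\delta B)\lesssim HA^{\varsigma H}\delta^{\varsigma+1-D}$. This is exponentially small in $l$ if $H=cl$ with $c$ small, and \eqref{segment} gives \eqref{reg}.

Now assume (A4) with one-dimensional stable leaves. The unstable direction will compensate for the factor $\delta^{1-D}$, and the stable direction will supply an exponentially small factor. Put
\[
H=\frac{l}{4\log A},\qquad k=\Bigl\lfloor\frac H{8\bar R}\Bigr\rfloor,\qquad H_0=cl\le H,
\]
where $c$ will be chosen at the end. Let $G\subset\Delta$ be the set on which $h_0\le H_0$ and $h_{-1}+\dots+h_{-k}\le H$.

An orbit segment of length $l$ stays in $G$ unless $h_i>H_0$ for some $0\le i<l$, or one of boundedly many fixed blocks of $2k$ consecutive letters has total height greater than $H$. By Lemma~\ref{LD} this has probability $O(l^{1-\lambda})$. It therefore suffices to show that $\mu_\Delta(G\cap\pi^{-1}\partial_\delta B)$ is exponentially small in $l$.

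Let $r=A^{H_0}\delta$. We claim that for all $z\in M$,
\begin{equation}\label{smallball}
m\bigl(\pi(a,0)\in B_r(z),\ h_{-1}+\dots+h_{-k}\le H\bigr)\lesssim r^{D-1}e^{-c_1l},
\end{equation}
with $c_1$ independent of $c$.

\medskip\noindent{\bf (I) The future.}
We may assume that $B_r(z)$ contains a point $z'$ of some leaf $\gamma\in\Gamma^u$. By compactness and transversality, a stable leaf that meets $B_r(z)$ crosses $\gamma$ within distance $O(r)$ of $z'$. Since $\dim\gamma=D-1$, the leaf $\gamma^s(a)$ meets $B_r(z)$ with probability $O(r^{D-1})$. This event depends only on the future.

\medskip\noindent{\bf (II) The past.}
The leaf $\gamma^u(a)$ is not the same for all $a$. Otherwise $\pi(a,0)$ would depend only on the future. Take letters $b,b'$ with disjoint bases and any one-sided sequence $y$. The points with futures $bb'y$ and $b'by$ would then be distinct and have the same image under $T^{R(b)+R(b')}$, although $T$ is injective.

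So there are two pasts whose leaves are at a distance $4\delta_0>0$. Choose $k_0$ with $C_0\alpha^{k_0}\le\delta_0$, and let $u$ and $u'$ be the last $k_0$ letters of these pasts. By (A1)(b), no ball of radius $\delta_0$ contains both a point $\pi(a,0)$ whose past ends in $u$ and one whose past ends in $u'$.

For small $\rho_0$ we have $A^Hr\le e^{-l/2}\le\delta_0$. So the event in \eqref{smallball} implies that
\[
\pi(\sigma^{-i}a,0)\in B_{\delta_0}\bigl(T^{-(h_{-1}+\dots+h_{-i})}z\bigr)\qquad\text{for }0\le i\le k .
\]
This ball is determined by $a_{-1},\dots,a_{-i}$, and it rules out one of $u,u'$ as the value of $(a_{-i-k_0},\dots,a_{-i-1})$. Applying this for $i=0,k_0,2k_0,\dots$, we see that the conditional probability of the event, given the future, is $O(e^{-c_1l})$. Together with (I) this proves \eqref{smallball}.

\medskip
For $j<H_0$, the set $T^{-j}\partial_\delta B$ is covered by $O(\delta^{1-D})$ balls of radius $r$. Hence
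\[
\mu_\Delta(G\cap\pi^{-1}\partial_\delta B)\lesssim H_0\,\delta^{1-D}r^{D-1}e^{-c_1l}=H_0A^{(D-1)H_0}e^{-c_1l},
\]
which is exponentially small if $c$ is small enough.\qed

\section{Short Returns and Proof of Theorem 3}\label{proof3}

Assume (A4) and let $\rho$ be small. We use the following variant of~\cite[Lemma~A.3]{CC}: for every finite measure $\omega$ on $M$,
\begin{equation}\label{cover}
\int\frac{\omega(B_{2\rho}(x))}{\mu(B_\rho(x))}\,d\mu(x)\lesssim\omega(M).
\end{equation}
To prove it, exchange the order of integration and cover each ball $B_{2\rho}(y)$ by boundedly many sets of diameter less than $\rho$. The integral of $1/\mu(B_\rho(x))$ over such a set is at most $1$.

\subsection{Short returns}
Choose an integer $K_1\ge J$ with $K_1\lesssim J$ and $C_0\alpha^{K_1}\le\rho$. Put $W=h_0+\dots+h_{2K_1}$. Let $\mathcal B_\rho$ be the set of $(a,j)\in\Delta$ such that $y=\pi(a,j)$ satisfies $d(T^ny,y)<2\rho$ for some $n$ with $1\le n<W-j$.

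\begin{lem}\label{short}
We have $\mu_\Delta(\mathcal B_\rho)\lesssim J^{1-\lambda}$.
\end{lem}

\begin{proof}
Let $H=\lfloor J/(8\log A)\rfloor$ and $k=\lfloor H/(16\bar R)\rfloor$. By Lemma~\ref{LD} we may restrict to the set where $h_0+\dots+h_{2k}\le H$ and $h_0\le cJ$, for a small $c$ chosen below.

As in~\cite{CC,HW}, we replace a very short return by a multiple of it. If $n<H$, then a multiple $n'\in[H,2H)$ of $n$ satisfies $d(T^{n'}y,y)\le2A^{2H}\rho<\sqrt\rho$. So in all cases $y$ lies within $\sqrt\rho$ of a point of the $i$-th beam, for some $i$ with $2k<i\le2K_1$.

Fix such an $i$. The letters with index greater than $k$ determine the $h_i$ points of the $i$-th beam up to an error $C_0\alpha^k$. The remaining letters and $j$ are independent of these, and they determine $y$ up to the same error. So the probability for this $i$ is at most
\[
\bar R\,\sup_z\mu^{cJ}(B_r(z)),\qquad\text{where }r=\sqrt\rho+3C_0\alpha^k .
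\]
Here $r$ is at most a positive power of $\rho$. By \eqref{frost}, so is the whole expression when $c$ is small. It remains to sum over the $O(J)$ values of $i$.
\end{proof}

Later returns are controlled by independence. Let $|Y_i|$ be the number of visits to $B$ in the $i$-th beam. By (A1)(b), there is a function of $(a_{-K_1},\dots,a_{K_1},j)$ that lies between $\ind_B\circ\pi$ and $\ind_{B_{2\rho}(x)}\circ\pi$. Hence
\begin{equation}\label{far}
\int_{\pi^{-1}B}|Y_i|\,d\mu_\Delta\le\bar R\,\mu(B_{2\rho}(x))^2\qquad\text{for }i>2K_1 .
\end{equation}

\subsection{The exceptional centres}

\begin{lem}\label{centres}
There are constants $c_1,c_2$ and a set $\mathcal X_\rho$ with $\mu(\mathcal X_\rho)\lesssim J^{1-\lambda}$ such that, for $x\notin\mathcal X_\rho$, the ball $B=B_\rho(x)$ satisfies:
\begin{enumerate}
\item[(i)] $\mu(\partial_{e^{-l}}B)\le e^{-l/8}$ for all $l\ge4J$;
\item[(ii)] $\rho^{D+1}\le\eps\le\rho^{c_1}$ and $\mu(B_{2\rho}(x))\le\eps^{1-\chi/4}$;
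\item[(iii)] $B\cap T^{-n}B=\varnothing$ for $1\le n\le c_2J$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $H=J/(10\log A)$.

(i) Fix $y\in M$, $\gamma\in\Gamma^u$, $j<H$ and $\delta\le\rho^4$. Let $z(s)$ be the image under $T^j$ of a line in the parameter disc of $\gamma$. Up to constants, its speed lies between $A^{-j}$ and $A^j$, and its acceleration is at most $A^{3j}$. Put $f(s)=d(z(s),y)^2$. Since $\rho A^{5j}\le\sqrt\rho$, we have $f''\gtrsim A^{-2j}$ on the set $\{f<4\rho^2\}$.

At most $O(A^j/\rho)$ components of this set meet $\{f\le2\rho^2\}$. By convexity, the part of each component on which $|f-\rho^2|\le3\rho\delta$ has length $O(A^j\sqrt{\rho\delta})$. We integrate over parallel lines and over the past, and sum over $j$. This gives
\[
\mu^H(\partial_\delta B_\rho(y))\le CHA^{2H}\sqrt{\delta/\rho}\le\delta^{1/4}.
\]
The relation $x\in\partial_\delta B_\rho(y)$ is symmetric in $x$ and $y$, so $\int\mu(\partial_\delta B_\rho(x))\,d\mu^H(x)\le\delta^{1/4}$. By Markov's inequality, (i) fails on a set of $\mu^H$-measure at most $\sum_{l\ge4J}e^{-l/8}\lesssim\sqrt\rho$. That set has $\mu$-measure $O(J^{1-\lambda})$.

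(ii) Covering $M$ by $O(\rho^{-D})$ sets of diameter less than $\rho$ shows that $\eps<\rho^{D+1}$ only on a set of measure $O(\rho)$. By \eqref{cover} with $\omega=\mu-\mu^H$, we have $\eps\le2\mu^H(B)$ outside a set of measure $O(J^{1-\lambda})$. Then \eqref{frost} gives $\eps\le\rho^{c_1}$. By \eqref{cover} with $\omega=\mu$, the last inequality fails only on a further set of measure $O(\rho^{c_1\chi/4})$.

(iii) Let $c_2=1/(2\log A)$. If (iii) fails for some $n$, then $d(T^nx,x)<(1+A^n)\rho\le2\sqrt\rho$. So $\pi^{-1}x\subset\mathcal B_{\sqrt\rho}$, and Lemma~\ref{short} applies.
\end{proof}

By (i) and Lemma~\ref{thick}, the balls with centres outside $\mathcal X_\rho$ are regular with a common constant. Since $e_N\le1$, it suffices to integrate over these centres.

\subsection{Bounded times}
A return within time $n$ takes place in a beam with index at most $n$. So \eqref{far} and (ii) give
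\[
\vartheta\lesssim\eps^{-1}\mu_\Delta(\mathcal B_\rho\cap\pi^{-1}B)+\eps^{\chi/2}.
\]
By \eqref{cover} and Lemma~\ref{short}, the integral of the right-hand side over $M\setminus\mathcal X_\rho$ is $O(J^{1-\lambda})$. The Corollary now gives the first assertion of Theorem~\ref{T3}.

\subsection{All times}
Let $\lambda>2$ and put $v=\eps^{-1}\sum_kk(k-1)\nu(k)$. We first show that
\begin{equation}\label{second}
\dtv\bigl(\CP(N\nu),\Poi(t)\bigr)\lesssim v\qquad\text{for all }N .
\end{equation}
We may assume that $v\le\frac12$, so that $\nu(1)\ge\eps/2$. Let $Q_s=\CP(sN\nu+(1-s)t\delta_1)$ for $0\le s\le1$. Then
\[
\frac{dQ_s}{ds}=Q_s*N\sum_k\nu(k)\bigl[\delta_k-\delta_0-k(\delta_1-\delta_0)\bigr].
\]
The bracket is a sum of $\binom k2$ translates of $(\delta_1-\delta_0)^{*2}$. The law $Q_s$ has $\Poi(t/2)$ as a convolution factor, and $\|\Poi(t/2)*(\delta_1-\delta_0)^{*2}\|_1\le4/t$ by \eqref{deriv} below. This proves \eqref{second}.

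It remains to estimate $\eps v=\E^0[Z(Z-1)]/\E^0\tau$. By (i) and (A1)(b), $m(\mathcal D_K)\le e^{-cK}$ for $K\ge J^2$. So for every fixed $b$ and small $\rho$, condition \eqref{start} holds with $K_0=\lceil J^2\rceil$. Let $I=\rho^{-c_1/4}$. By \eqref{letters}, $\PP^0(\ell>I)$ decays faster than every power of $\rho$. Since $\lambda>2$, H\"older's inequality and Lemma~\ref{tail} give
\[
\E^0[\tau^2;\ell>I]\lesssim\rho^{D+2}\le\rho\,\eps .
\]

In the other cycles we count pairs of visits from the earlier member of the pair. A visit is followed by another one in the beams $0,\dots,2K_1$ only if it lies in $\mathcal B_\rho$. By (iii) it is then followed by at most $W/(c_2J)$ visits in those beams. For the beams with $2K_1<i\le I$ we use \eqref{far}. Altogether,
\[
v\lesssim\frac1\eps\int_{\mathcal B_\rho\cap\pi^{-1}B}\frac WJ\,d\mu_\Delta+I\eps^{1-\chi/2}+\rho .
\]
The last two terms are bounded by a positive power of $\rho$. By Lemma~\ref{LD}, $\mu_\Delta(W>n)\lesssim n^{1-\lambda}$ for $n\ge CJ$. Together with Lemma~\ref{short} this gives
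\[
\int_{\mathcal B_\rho}\frac WJ\,d\mu_\Delta\lesssim\mu_\Delta(\mathcal B_\rho)+\frac1J\int_{CJ}^\infty n^{1-\lambda}\,dn\lesssim J^{1-\lambda}.
\]
So by \eqref{cover}, the integral of the bound for $v$ is $O(J^{1-\lambda})$. The second assertion follows from \eqref{main} and \eqref{second}.\qed

\section{Lower Bounds and Proof of Theorem 4}\label{proof4}

A tower with independent letters can be realised on $[0,1]$ as follows. Represent each level of each beam by an interval whose length is its measure. Place the bottom levels next to each other, and the other levels in any order. Map each level affinely onto the next one, and each top level affinely onto the base. This map preserves Lebesgue measure and satisfies (A1). We write $\zeta$ and $\zeta'$ for the waiting times, from time $0$ and from time $N$, until a beam begins. They have the same law.

\subsection{Proof of part (a)}
Let the height $h$ satisfy $\PP(h>n)=(n+1)^{-\lambda}$, as for the map of Gaspard and Wang~\cite{GW}. Let $B$ be the union of the $n$-th levels of all beams, arranged as an interval. Put $q=\PP(h>n)\asymp\eps$ and $\eta=nq\asymp\eps^{1-1/\lambda}$, and let $n\to\infty$.

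By stationarity, $S_N$ has the same law as the number $S$ of beams taller than $n$ that begin in $[0,N)$. This number does not change if we replace each height by $\tilde h=\min(h,N)$. Since $N\asymp n^\lambda$,
\[
\frac{\E\tilde h^2+\E\min(\zeta,N)}N\lesssim N^{1-\lambda}+\frac{\log N}N=o(\eta).
\]

Let $Z=\ind_{h>n}$. For $s\in\{0,\frac12\}$ define $u=u(s)\in[0,2q]$ by $\E[s^Ze^{u\tilde h}]=1$, with $0^0=1$. The products of the factors $s^Ze^{u\tilde h}$ over successive beams form a martingale. We stop it after the last beam that begins before time $N$. The overshoot is at most $\min(\zeta',N)$, and $uN=O(1)$. Hence
\[
G(s):=\E s^S=e^{-Nu(s)}+o(\eta).
\]
Let $\eta'=\E[\tilde h;h>n]\asymp\eta$. Expanding the equation that defines $u$ gives
\[
Nu(s)=\frac{Nq(1-s)}{\E\tilde h-(1-s)\eta'}+o(\eta).
\]
Thus $Nu(0)-2Nu(\frac12)\gtrsim\eta$, and so $G(\frac12)^2-G(0)\gtrsim\eta$. The generating function of any compound Poisson law satisfies $G(\frac12)^2\le G(0)$, because $2(1-2^{-k})\ge1$ for $k\ge1$. Therefore $\mathrm{dist}(S_N)\gtrsim\eta$.\qed

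\subsection{Proof of part (b)}
In this example the parity of $S_N$ reveals whether a very long excursion has taken place. Such an excursion lowers the number of other visits, and no compound Poisson law can imitate this.

The alphabet is built in stages. At each stage choose a large $n$ and put
\[
q=n^{-\lambda},\quad N=\lfloor q^{-1-\beta}\rfloor,\quad\theta=Nq,\quad n'=\lfloor\tfrac12N^{1/\lambda}\rfloor,\quad s_0=\theta^{-1/2},\quad b=qn's_0 .
\]
Then $n'/n\to\infty$, $b\asymp q^{1-1/\lambda}\theta^{1/\lambda-1/2}$ and $q=o(b)$. The restriction on $\beta$ gives $b\le\frac12$. Add a letter of height $n$ with probability $q$, and a letter of height $n'$ with probability $1/N$. Let $B$ be an interval made of levels $1$ and $2$ of the first beam and level $1$ of the second. Then $\eps\asymp q$ and $t\asymp\theta$. The probability left over after all stages goes to a letter of height $1$.

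If the stages are sparse enough, then (A2) holds. When studying one stage, we may moreover give height $1$ to the letters of later stages, at a cost $o(b)$ in total variation. After this change, sparseness also ensures that
\[
\bar h:=\E h\in[1,2],\qquad\E h^2=o(n'),\qquad q\,\E h^2=O(1).
\]
Let $Z\in\{0,1,2\}$ be the number of visits in a beam, and let $S$ be the sum of $Z$ over the beams that begin in $[0,N)$. Then $S=S_N$ except with probability $O(q)=o(b)$.

For $s\in[0,s_0]$ and complex $u$ with $|u|\le4qs_0=4b/n'$, put
\[
F_\pm(u)=\E\bigl[(\pm e^{is})^Ze^{-uh}\bigr].
\]
All estimates below are uniform in $s$. On this disc,
\[
F_+'(u)=-\bar h+O\bigl(|u|\E h^2+s_0\E[hZ]\bigr)=-\bar h+o(b),\qquad F_-'(u)=-\bar h+o(1).
\]
Also $|F_\pm(0)-1|\le3qs_0$. By the contraction principle, the equations $F_\pm(u)=1$ have unique roots $u_\pm$ in the disc. These roots are continuous in $s$ and real at $s=0$.

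We have $N(F_+(0)-1)=2i\theta s+O(1)$, and both $N|u|s_0\E[hZ]$ and $N|u|^2\E h^2$ are bounded. So Taylor's formula gives $\bar hNu_+=2i\theta s+O(1)$. Next,
\[
F_+(u_-)-F_+(u_+)=F_+(u_-)-F_-(u_-)=\frac2Ne^{is-u_-n'} .
\]
This shows first that $N(u_+-u_-)=O(1)$. Since $n'/N=o(b)$, it then gives
\begin{equation}\label{phase}
e^{-is}N(u_+-u_-)=\frac2{\bar h}\exp\Bigl(-\frac{2ibs}{\bar hs_0}\Bigr)+o(b).
\end{equation}
Optional stopping, as in part (a), gives $\E[(\pm e^{is})^Se^{-u_\pm(N+\zeta')}]=\E e^{-u_\pm\zeta}$. Here $|u_\pm|\E\zeta\le|u_\pm|\E h^2=o(b)$, and the real part of $Nu_\pm$ is bounded. Hence
\[
\E(\pm e^{is})^S=e^{Nu_\pm+o(b)}.
\]

Suppose that along a subsequence $S$ were within $o(b)$ of some law $\CP(\nu)$. Dividing the characteristic function at $s$ by its value at $s+\pi$, we would get
\[
2\sum_{k\text{ odd}}\nu(k)e^{iks}=N(u_+-u_-)+o(b).
\]
No multiple of $2\pi i$ occurs, by continuity from $s=0$. Multiply by $e^{-is}$, take imaginary parts, and average over $s\in[0,s_0]$. The left side gives a nonnegative number, because $\int_0^{s_0}\sin((k-1)s)\,ds\ge0$ for all $k\ge1$. By \eqref{phase}, the right side gives at most $-cb$. This is a contradiction.\qed

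\subsection{Proof of part (c)}
We use a Rokhlin tower to prescribe the visits, as in~\cite{Lac}. Consider the doubling map of the circle and an open arc $I$. For large $n$, Rokhlin's lemma gives a set $E$ of measure at least $0.99/n$ whose visits are at least $n$ apart.

Let $U$ be the set of $y\in I$ whose orbit enters $E$ at some time $j\le n/100$ without visiting $I$ at the times $1,\dots,j$. Stretches of length $n/100$ without a visit to $I$ fill a proportion $o(1)$ of the time. So all but a proportion $o(1)$ of the visits to $E$ correspond to a visit to $U$. Visits to $U$ are at least $N=\lfloor0.99n\rfloor$ apart. For the set $U$ we thus have $t=\PP(S_N=1)\in[0.96,0.99]$. A compound Poisson law gives mass at most $1/e$ to the value $1$. After approximation we obtain an open set $U\subset I$ with $t\le1$ and $\mathrm{dist}(S_N)\ge\frac12$.

Now take disjoint arcs $[y_k-\rho_k,y_k+\rho_k]$ with $\rho_k\to0$ and $\rho_k<\frac1{10}$. Choose such a set $U_k$ in each arc $\{|y-y_k|<\rho_k/4\}$. Let $\psi:\mathbb R\to[0,1]$ be smooth, equal to $1$ on $[-\frac14,\frac14]$, and supported in $(-\frac12,\frac12)$. On the $k$-th arc put
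\[
f(y)=\psi\Bigl(\frac{y-y_k}{\rho_k}\Bigr)\Bigl(\rho_k-\sqrt{\rho_k^2-(y-y_k)^2}\Bigr)+d(y,U_k^c),
\]
and put $f=0$ elsewhere. The function $f$ is Lipschitz. The point $(y,f(y))$ lies in the open disc with centre $(y_k,\rho_k)$ and radius $\rho_k$ exactly when $y\in U_k$. The map $T(y,z)=(2y,f(2y))$ of $\mathbb T^2$, with Lebesgue measure lifted to the graph of $f$, has the required properties.\qed

\section{Compound Poisson Approximation Theorem}\label{abstract}

In this section a \emph{cycle} is a random finite string of zeros and ones, of length $\tau\ge1$ and with $Z$ ones. In the stationary concatenation of i.i.d.\ cycles, the cycle covering time $0$ is length-biased, and time $0$ is uniformly placed in it. Let $S_N$ be the number of ones at the times $0,\dots,N-1$.

\begin{thrm}\label{CPthm}
Suppose that $\PP(\tau>n)\le C_3n^{-\lambda}$ for all $n>0$, where $\lambda>1$. Put $q=\PP(Z>0)$, $\theta=Nq/\E\tau$, and $\nu(k)=\PP(Z=k)/\E\tau$ for $k\ge1$. Then
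\[
\dtv\bigl(S_N,\CP(N\nu)\bigr)\le Cq^{1-\frac1\lambda}\Phi(\theta),
\]
where $C$ depends only on $\lambda$ and $C_3$.
\end{thrm}

We begin with three elementary estimates. Let $\Psi(n)=\sqrt{1+n}\,\Phi(n)$. Put $p=2$ if $\lambda>2$, and $p=(1+\lambda)/2$ otherwise. If $X_i\ge0$ are i.i.d.\ with $\PP(X_i>u)\lesssim u^{-\lambda}$, then
\begin{equation}\label{moment}
\Bigl\|\max_{j\le n}\Bigl|\sum_{i\le j}(X_i-\E X_i)\Bigr|\Bigr\|_p\lesssim\Psi(n).
\end{equation}
By Doob's inequality it suffices to bound the sum with $j=n$. For $\lambda>2$ this is a variance computation. For $\lambda\le2$, split $X_i$ at the level $n^{1/\lambda}$. The lower parts have total variance $O(\Psi(n)^2)$. By the von Bahr--Esseen inequality, the centred sum of the upper parts has $p$-th moment $O(n^{p/\lambda})$.

Next let $P_v(s)=e^{-s}s^v/v!$, and regard $P(s)=(P_v(s))_{v\ge0}$ as an element of $\ell^1$. We have $P_v'=P_{v-1}-P_v=P_v\cdot(v-s)/s$ and $P_v''=P_v\cdot((v-s)^2-v)/s^2$. Hence
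\begin{equation}\label{deriv}
\|P'(s)\|_1\le\min(2,s^{-1/2}),\qquad\|P''(s)\|_1\le\min(4,2/s).
\end{equation}

Finally, put $w_0(s)=1$ and $w_v(s)=(|v-s|+2\sqrt v)/s$ for $v\ge1$. Then for all $s,s'\ge0$,
\begin{equation}\label{ratio}
P_v(s)-P_v(s')\le|s'-s|\,P_v(s)w_v(s),
\end{equation}
where the right side is read as $0$ if $P_v(s)=0$. This is clear if $v=0$, or if $v\ge1$ and $|s'-s|>s/2$. In the remaining case put $y=(s'-s)/s$. The inequality $\log(1+y)\ge y-y^2$ gives
\[
1-\frac{P_v(s')}{P_v(s)}\le\min\bigl(1,|y||v-s|+vy^2\bigr)\le|y|\bigl(|v-s|+\sqrt v\bigr).
\]

\begin{proof}[Proof of Theorem~\ref{CPthm}]
Put $\eta=q^{1-1/\lambda}$. We may assume that $q>0$ and that $\eta\Phi(\theta)$ is small, so in particular $q\le\frac12$. Call a cycle \emph{empty} if $Z=0$ and \emph{occupied} otherwise. Let $\tau^-$ and $\tau^+$ have the law of $\tau$ conditioned on these two events. Both $\tau^-$ and $q^{1/\lambda}\tau^+$ have tails $O(u^{-\lambda})$. Time $0$ lies in an occupied cycle with probability $q\E\tau^+/\E\tau\lesssim\eta$. We may therefore condition on its lying in an empty cycle.

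\medskip\noindent{\bf (I) Removing the occupied cycles.}
Laid end to end, the empty cycles form a stationary renewal process. Let $\mathcal K(n)$ be its number of renewals in $[1,n]$, with $\mathcal K(n)=0$ for $n\le0$. The original process is recovered by inserting, independently at each renewal, $v$ occupied cycles with probability $(1-q)q^v$. This geometric law is a mixture of Poisson laws with mean $\tilde qE$, where $\tilde q=q/(1-q)$ and $E$ is a standard exponential variable.

Take independent standard exponentials $(E_i)_{i\in\mathbb Z}$ and put
\[
\xi(n)=\tilde q\,(E_1+\dots+E_{\mathcal K(n)}).
\]
The number $U(n)$ of occupied cycles inserted before position $n$ of the renewal process satisfies $\PP(U(n)=v)=\E P_v(\xi(n))$.

Let $H_v$ be the total length of the first $v$ occupied cycles, and let $\Sigma_v$ be their total number of ones. These are independent of $U$ and $\xi$. Position $n$ of the renewal process corresponds to time $n+H_{U(n)}$ of the original process. So the events $\{H_v\le N,\ U(N-H_v)=v\}$ are disjoint, and $S_N=\Sigma_v$ on the $v$-th of them. Therefore
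\begin{equation}\label{lower}
\PP(S_N=k)\ge\sum_{v\ge0}\E\bigl[\ind_{\Sigma_v=k}\,P_v(\xi(N-H_v))\bigr].
\end{equation}
The event $H_v>N$ contributes nothing, since then $v\ge1$ and $P_v(0)=0$.

Put $n_0=\lfloor N-\theta\E\tau^+\rfloor\in[0,N]$ and $\xi_0=\xi(n_0)$. We compare both $S_N$ and $\CP(N\nu)$ with the probability law
\[
Q(k)=\sum_{v\ge0}\PP(\Sigma_v=k)\,\E P_v(\xi_0).
\]

\medskip\noindent{\bf (II) Concentration of $\xi_0$.}
We have $\E\xi(n)=\tilde qn/\E\tau^-$ for $n\ge0$, and $N-\theta\E\tau^+=N(1-q)\E\tau^-/\E\tau$. Thus $|\E\xi_0-\theta|\le\tilde q$.

Let $\zeta\ge1$ be the first renewal, so that $\PP(\zeta>u)\lesssim u^{1-\lambda}$. Since $p<\lambda$, this gives $\|\min(\zeta,n)\|_p\lesssim\Psi(n)$. The quantity $|\mathcal K(n)\E\tau^--n|$ is at most $\min(\zeta,n)+\E\tau^-$ plus the maximum in \eqref{moment}, formed from the increments after $\zeta$. Hence $\|\mathcal K(n)-\E\mathcal K(n)\|_p\lesssim\Psi(n)$. The fluctuations of the $E_i$ add $O(\sqrt n)$.

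Put $X=(\xi_0-\theta)/\sqrt{1+\theta}$. As $\theta\asymp qN$, we obtain $\|X\|_p\lesssim\sqrt q\,\Phi(N)$. So, up to a constant, $\E|X|^p$ is at most $q$ if $\lambda>2$, at most $(q\log(e+\theta/q))^{3/4}$ if $\lambda=2$, and at most $(\eta\Phi(\theta))^p$ if $\lambda<2$. In every case
\begin{equation}\label{conc}
\E|X|^p\lesssim\eta\Phi(\theta).
\end{equation}

\medskip\noindent{\bf (III) Comparison of $Q$ with $\CP(N\nu)$.}
The law $\CP(N\nu)$ is obtained from $Q$ by replacing $\xi_0$ with $\theta$. By \eqref{deriv},
\[
\|P(\xi_0)-P(\theta)-(\xi_0-\theta)P'(\theta)\|_1\lesssim\min(X^2,|X|)\le|X|^p .
\]
Here we use Taylor's formula if $|X|\le\frac12$, and the triangle inequality otherwise. Taking expectations and using \eqref{conc} gives $\dtv(Q,\CP(N\nu))\lesssim\eta\Phi(\theta)$.

\medskip\noindent{\bf (IV) Comparison of $S_N$ with $Q$.}
Both laws have total mass one, so the lower bound \eqref{lower} is enough:
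\begin{equation}\label{onesided}
\dtv(S_N,Q)=\sum_k\bigl(Q(k)-\PP(S_N=k)\bigr)_+\le\E\sum_{v\ge0}\bigl(P_v(\xi_0)-P_v(\xi(N-H_v))\bigr)_+ .
\end{equation}
By \eqref{conc}, the event $|X|>\frac12$ contributes $O(\eta\Phi(\theta))$ to the last expectation.

Since $\mathcal K$ increases by at most $1$ in each step, we have $|\xi(n)-\xi_0|\le\tilde qE^*|n-n_0|$ for all $n$, where
\[
E^*=\sup_{j\ge1}\ \frac1j\sum_{\mathcal K(n_0)-j<i\le\mathcal K(n_0)+j}E_i .
\]
The index $\mathcal K(n_0)$ is independent of the $E_i$, so $\E E^*\lesssim1$ by the maximal ergodic inequality in $L^2$. Applying \eqref{moment} to $q^{1/\lambda}\tau^+$ gives
\[
\E|N-H_v-n_0|\lesssim q^{-1/\lambda}\bigl(\Psi(v)+|v-\theta|\bigr).
\]
By \eqref{ratio}, and because $H_v$ is independent of $(\xi,E^*)$, the rest of \eqref{onesided} is at most a constant times
\[
\eta\;\E\Bigl[E^*\ind_{|X|\le1/2}\sum_{v\ge0}P_v(\xi_0)w_v(\xi_0)\bigl(\Psi(v)+|v-\theta|\bigr)\Bigr].
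\]

We claim that for every $s\ge0$,
\[
\sum_{v\ge0}P_v(s)w_v(s)\bigl(\Psi(v)+|v-\theta|\bigr)\lesssim\Phi(s)+\frac{|s-\theta|}{\sqrt{1+s}} .
\]
For $s\ge1$ this follows from the Cauchy--Schwarz inequality, since $\sum_vP_vw_v^2\le9/s$ and $\Psi(v)\lesssim\Psi(s)(1+v/s)$. For $s<1$ it follows from the bound $P_vw_v\le3P_{v-1}$ for $v\ge1$.

On the event $|X|\le\frac12$ we have $1+\xi_0\asymp1+\theta$, so the claimed bound at $s=\xi_0$ is $O(\Phi(\theta))$. Hence $\dtv(S_N,Q)\lesssim\eta\Phi(\theta)$. Together with (III), this proves the theorem.
\end{proof}

\end{document}
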